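\documentclass[10pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Defi}{Definition}
\newtheorem{Ex}{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\mathcal G}\newcommand{\K}{\mathcal K}\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}\newcommand{\X}{\mathcal X}\newcommand{\Q}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}\newcommand{\cD}{\mathcal D}\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\fk}{\mathfrak k}\newcommand{\ft}{\mathfrak t}\newcommand{\fz}{\mathfrak z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
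\newcommand{\PP}{\mathbb P}\newcommand{\MF}{\mathrm{MF}}\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title[Multiplicity-free actions by non-regular symplectic groupoids]{On the classification of multiplicity-free Hamiltonian actions by non-regular symplectic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the multiplicity-free Hamiltonian actions of every symplectic groupoid whose isotropy groups have compact identity components, and so of every proper symplectic groupoid. This removes the hypotheses of regularity and faithfulness from a classification due to Mol, and replaces properness by a pointwise condition. Delzant subspaces are replaced by spaces locally modelled on weight cones of smooth affine spherical varieties. The actions over such a space form a torsor under a degree one cohomology group, and we compute the degree two obstruction to their existence. It is the sum of two terms: the image of a Lagrangian Dixmier--Douady class of the groupoid, and an explicit class of order at most two coming from spherical roots of type $A_n$ with $n$ odd. The second term vanishes for regular groupoids, but not in general.
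\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $(\G,\Omega)\rightrightarrows M$ be a symplectic groupoid. A Hamiltonian $\G$-space \cite{MW} is a symplectic manifold $(S,\omega)$ with an action $m$ of $\G$ along a map $J:S\to M$, such that $m^*\omega=\mathrm{pr}_\G^*\Omega+\mathrm{pr}_S^*\omega$. Mol \cite{Mol} classified the multiplicity-free ones when $\G$ is proper and regular and the action is faithful. Faithfulness consists of three conditions: the torus bundle $\cT$ of identity components of the isotropy groups acts freely on a dense set, its orbits are the fibers of $J$, and $S/\G\to M/\G$ is a topological embedding. The momentum image is then a Delzant subspace. Spaces with a given image exist exactly when the Lagrangian Dixmier--Douady class of $\G$ vanishes over it, and they then form a torsor under a degree one cohomology group.

We drop regularity and all three faithfulness conditions, and keep only a pointwise consequence of properness.

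\begin{Defi}
A symplectic groupoid $\G\rightrightarrows M$ is \textbf{almost proper} if the identity component $\G_y^0$ of each isotropy group is compact. A Hamiltonian $\G$-space is \textbf{multiplicity-free} if $J^{-1}(y)/\G_y^0$ is discrete for all $y\in M$.
\end{Defi}

For proper $\G$ this is the usual notion: all reduced spaces are discrete \cite[Appendix A]{Mol}. We ask no compactness or connectedness of $S$ and no properness of $J$ or of the action. The orbit spaces $M/\G$ and $S/\G$ need not be Hausdorff.

We first describe the invariants. After a Morita equivalence we may assume that $\G$ is a \emph{presentation}: it contains an open subgroupoid $\K=\bigsqcup_iK_i\ltimes V_i$ over $M=\bigsqcup_iV_i$, where $K_i$ is compact and connected and $V_i\subset\fk_i^*$ is open. The space $B=M/\K$ is a disjoint union of open subsets of Weyl chambers, and $\B=\K\backslash\G/\K$ is an \'etale groupoid over it. A \textbf{spherical $\B$-space} (Definition \ref{def:sph}) is a $\B$-space $\psi:X\to B$ with a family of lattices $\Lambda_x$, which near each point looks like the weight cone and the weight lattice of a smooth affine spherical variety.

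\begin{Thm}\label{thm:image}
For every multiplicity-free $\G$-space $S$, the quotient $S/\K$ is a spherical $\B$-space.
\end{Thm}

Fix a spherical $\B$-space $X$ and put $\X=\B\ltimes X$. A \textbf{$\G$-space over $X$} is a multiplicity-free $\G$-space with an isomorphism $S/\K\cong X$ of spherical $\B$-spaces. Let $\MF(X)$ be the set of their isomorphism classes. Forgetting the isomorphism with $X$ amounts to dividing by $\mathrm{Aut}(X)$, which is trivial if $\psi$ is injective. So the problem is to determine $\MF(X)$.

The local models give tori $A_x=\Hom(\Lambda_x,U(1))$, finite sets $\Pi_x\subset\Lambda_x$ of spherical roots, and reflection groups $W_x$. From these we form an exact sequence of $\X$-sheaves
\begin{equation}\label{eq:ses}
1\to\cL\to\hL\to\Q\to1.
\end{equation}
The stalk $\hL_x$ consists of the germs $a\exp(df)$ with $a\in A_x$ and $f$ smooth and $W_x$-invariant. Such a germ is sent to $(\sigma(a))_\sigma\in\Q_x=U(1)^{\Pi_x}$.

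\begin{Thm}[First structure theorem]\label{thm:first}
Let $\G$ be almost proper and let $X$ be a spherical $\B$-space. If $\MF(X)$ is non-empty, it is a torsor under $H^1(\X,\cL)$.
\end{Thm}

The existence question involves two classes. The first depends only on the groupoid. It is a \textbf{Lagrangian Dixmier--Douady class} $c(\G)\in H^2(\B,\cZ)$, where $\cZ$ is the sheaf of central Lagrangian bisections (Definition \ref{def:DD}). There is a natural map $\iota:\psi^{-1}\cZ\to\cL$.

The second class depends only on $X$ and its root data. Call a spherical root \textbf{odd} if it has the form $\alpha_1+\dots+\alpha_n$, with support of type $A_n$ and $n$ odd. An odd root has two \textbf{ends}. For $n\geq3$ these are $\alpha_1$ and $\alpha_n$, and for $n=1$ they are the valuations of the two colors moved by $\alpha_1$. The ends form a double cover of the locus where the root occurs. Through $\{\pm1\}\subset U(1)$, these covers define the \textbf{sign class} $w(X)\in H^1(\X,\Q)$ (Definition \ref{def:sign}). Let $\delta$ be the connecting map of \eqref{eq:ses}. Our main result is the following.

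\begin{Thm}[Splitting theorem]\label{thm:split}
Let $\G$ be almost proper and let $X$ be a spherical $\B$-space. Then $\MF(X)$ is non-empty if and only if
\[
\iota_*\psi^*c(\G)=\delta\,w(X)\quad\text{in }H^2(\X,\cL).
\]
\end{Thm}

The claims in the following examples are checked in Subsection \ref{sec:ex}.

\begin{Ex}\label{ex:reg}
If $\G$ is regular, there are no spherical roots and $w(X)=0$. For proper $\G$, faithfulness means that $\psi$ is an embedding and that $\Lambda$ is the full character lattice. Then $X$ is a Delzant subspace and we recover Mol's classification. For $X=B$ with $n$ times the character lattice, the obstruction is $n\,c(\G)$. The case $n=1$ concerns the isotropic realizations of \cite{DD,CFM2}, with no properness assumption on the symplectic foliation.
\end{Ex}

\begin{Ex}\label{ex:two}
For every almost proper $\G$, the space $X=B$ with twice the character lattice is spherical. A $\G$-space over it has surjective momentum map with connected fibers. Such a space exists if and only if $2c(\G)=0$, and these spaces then form a torsor under $H^1(\B,\cZ)$.
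\end{Ex}

\begin{Ex}\label{ex:sign}
The right-hand side in Theorem \ref{thm:split} cannot be omitted. Let $\widetilde F\to F$ be a double cover of integral affine manifolds, with class $v\in H^1(F,\Z_2)$, and let $\cT_{\widetilde F}$ be the symplectic torus bundle of $\widetilde F$. Let $\Z_2$ act on $U(2)$ by $g\mapsto g/\det g$, and put
\[
\G=\big((U(2)\ltimes\mathfrak u(2)^*)\times\cT_{\widetilde F}\big)/\Z_2 .
\]
This groupoid is proper, has connected isotropy groups, and satisfies $c(\G)=0$. Let $X$ be given by the cone $\{\lambda_1\geq0\geq\lambda_2\}$ times $\widetilde F$, with the full lattice. Locally over $F$ it is realized by the generically free action on $T^*S^3\times\cT_{\widetilde F}$. Nevertheless $\MF(X)=\emptyset$ whenever $v^3\neq0$, for instance for $F=(\R^4\setminus0)/\pm1$. So the splitting criterion of \cite{Mol} does not extend unchanged to non-regular groupoids.
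\end{Ex}

For proper groupoids we also extend the ext-invariant of \cite{Mol}. For $x\in X$ we define an explicit set $I_x$ of group cohomology classes (Definition \ref{def:I}). Let $\underline X=X/\B$, and let $\underline\cL$ be the sheaf on $\underline X$ of invariant sections of $\cL$.

\begin{Thm}[Second and third structure theorems]\label{thm:second}
Suppose that $\G$ is proper.
\begin{itemize}
\item[a)] Germs along the orbit of $x$ of $\G$-spaces over invariant open subsets of $X$ are classified by $I_x$. So each $S\in\MF(X)$ has an ext-invariant $e(S)\in\prod_xI_x$.
\item[b)] Each non-empty fiber of $e$ is a torsor under $H^1(\underline X,\underline\cL)$.
\item[c)] The image of $e$, if non-empty, is a torsor under $H^1(\X,\cL)/H^1(\underline X,\underline\cL)$.
\end{itemize}
\end{Thm}

Besides \cite{Mol}, the closest earlier work is that of Knop. Using a theorem of Losev \cite{Lo1}, he classified the convex multiplicity-free Hamiltonian manifolds of compact connected groups \cite{Kn11}, and then the quasi-Hamiltonian ones of simply connected groups \cite{Kn22}. In those cases the higher cohomology of $\cL$ vanishes, so there is no obstruction to compute. We use Knop's local theory as a black box, together with his idea of forming a gerbe. Theorems \ref{thm:image} and \ref{thm:first} follow from these once actions of $\G$ have been expressed as gluing data. Most of our work goes into the identification of the obstruction.

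Several other ideas are borrowed. The use of local embeddings in place of momentum images comes from Karshon and Lerman \cite{KL}. In the regular case $c(\G)$ is due to Crainic, Fernandes and Mart\'inez Torres \cite{CFM2}. The left-hand side of Theorem \ref{thm:split} is analogous to the image of the Tits class in the criterion of Borovoi and Gagliardi \cite{BG} for forms of spherical varieties. Our description by torsors with extra data along walls resembles that of Higgs bundles by Donagi and Gaitsgory \cite{DG}. The antiholomorphic involutions in Part \ref{part:sign} are of the kind studied by Akhiezer and P\"uttmann \cite{AP}.

\medskip
\noindent\textbf{\underline{Brief outline:}} Part \ref{part:pres} introduces the invariants and proves Theorem \ref{thm:image}. Part \ref{part:tors} identifies $\G$-spaces over $X$ with twisted lifts of a canonical $\Q$-torsor, and Part \ref{part:sign} computes that torsor. Theorems \ref{thm:first} and \ref{thm:split} are deduced in Part \ref{part:main}, and Theorem \ref{thm:second} in Part \ref{part:ext}.

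\medskip
\noindent\textbf{\underline{Conventions:}} Manifolds, including spaces of arrows of Lie groupoids, are Hausdorff and second countable. Their components may have different dimensions.

A \emph{pinning} of a compact connected group $K$ consists of a maximal torus $T$, a closed chamber $\ft^+\subset\ft^*$, and simple root vectors $e_\alpha$ with $[e_\alpha,e_\alpha^\dagger]=\alpha^\vee$. Here $u^\dagger=-\bar u$ for $u\in\fk^\C$. The group $K/Z(K)$ acts simply transitively on pinnings. An isomorphism is \emph{pinned} if it matches given pinnings. The \emph{Chevalley involution} $\theta$ is the automorphism that inverts $T$ and sends $e_\alpha$ to $-e_\alpha^\dagger$. It commutes with pinned isomorphisms. For $b\in\ft^+$ the stabilizer $K_b$ is connected and inherits a pinning, whose Chevalley involution is the restriction of $\theta$. We view $\ft^*\subset\fk_b^*\subset\fk^*$ as usual.

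\section{Presentations and the momentum map image}\label{part:pres}
In this part we describe Hamiltonian $\G$-spaces by gluing data for actions of compact connected groups. We then recall the local theory of such actions and prove Theorem \ref{thm:image}.

\subsection{Presentations}
\begin{defi}
A \textbf{presentation} is a symplectic groupoid over $\bigsqcup_iV_i$ that contains $\K=\bigsqcup_iK_i\ltimes V_i$ as an open symplectic subgroupoid. Here $K_i$ is a pinned compact connected group, $V_i\subset\fk_i^*$ is an invariant open set, and $K_i\ltimes V_i\subset T^*K_i$ has the canonical form.
\end{defi}

\begin{prop}\label{prop:pres}
Every almost proper symplectic groupoid $\G$ is Morita equivalent to a presentation. If $\G$ is proper, one can arrange that the restriction of the presentation to $V_i$ is $G_i\ltimes V_i$, for a compact group $G_i$ with identity component $K_i$.
\end{prop}
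\begin{proof}
Let $y\in M$ and $K=\G_y^0$. Let $V$ be a small transversal through $y$, of dimension complementary to the orbit. Then $\mathcal H=\G|_V$ is a symplectic groupoid, and $K$ is a compact component of its source fiber over $y$. As $s$ is a submersion, $K$ has an open neighborhood $N$ in $\mathcal H$ such that $s:N\to V'$ is a trivial bundle with fiber $K$, over a neighborhood $V'$ of $y$. We may assume that $N$ contains the units of $V'$.

Each fiber $N_v$ is compact, connected and open in $s^{-1}(v)$. So it is a source fiber of the open source-connected subgroupoid $\mathcal H^0$. The set $\{v\in V':t(N_v)\subset V'\}$ is an open $\mathcal H^0$-invariant neighborhood of the fixed point $y$, and $\mathcal H^0$ is proper over it. By Zung's linearization theorem \cite{Zu}, a proper symplectic groupoid is isomorphic near a fixed point to the cotangent groupoid of the isotropy group. So after shrinking $V$, the groupoid $\mathcal H$ contains $K\ltimes V$ as an open subgroupoid. If $\G$ is proper, we apply Zung's theorem to $\mathcal H$ itself.

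Finally choose countably many such transversals $V_i$ meeting all orbits, and pull $\G$ back to $\bigsqcup_iV_i$.
\end{proof}

A Morita equivalence induces an equivalence of categories of Hamiltonian spaces \cite{Xu}. It preserves the fibers of the momentum map with their isotropy actions, and hence multiplicity-freeness. \emph{From now on $\G$ is a presentation.}

\begin{rem}
Two Morita equivalent presentations are open pieces of a single presentation, in which the bibundle supplies the additional arrows. All our constructions are local, so they are compatible with Morita equivalences. Proper quasi-symplectic groupoids have presentations too, by \cite{Zu} (see also \cite[\S2]{CFM3}), so the results also apply to them.
\end{rem}

\subsection{Pinned bisections}\label{sec:pinned}
Put $B=\bigsqcup_iV_i\cap\ft_i^+$. It meets each $\K$-orbit once, and $\G_b^0=K_b$ for $b\in B$. We omit the index $i$ where possible.

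A \emph{slice} at $b$ is a set $U=K_b\cdot O\subset\fk_b^*$, where $O$ is a convex open neighborhood of $b$ in $B$ whose points have stabilizers contained in $K_b$. By the cross-section theorem, $S\mapsto J^{-1}(U)$ is an equivalence from Hamiltonian $K$-spaces with momentum image in $K\cdot U$ to Hamiltonian $K_b$-spaces with momentum image in $U$.

\begin{defi}
A \textbf{pinned bisection} at $b\in B$ is a smooth section $\beta:U\to\G$ of $s$, over a slice at $b$, with the following properties. First, $\beta^*\Omega=0$. Second, $t\beta(U)$ is a slice $U'$ at a point $b'\in B$, and there is a pinned isomorphism $\phi:K_b\to K_{b'}$ such that
\[
t\beta(\xi)=b'+\phi_*(\xi-b),\qquad \beta(k\xi)\cdot(k,\xi)=(\phi(k),t\beta(\xi))\cdot\beta(\xi)
\]
for all $k\in K_b$ and $\xi\in U$.
\end{defi}

\begin{lemma}\label{lem:exist}
Every double coset in $\K\backslash\G/\K$ contains the value $\beta(b)$ of a pinned bisection at some $b\in B$.
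\end{lemma}
\begin{proof}
The double coset contains an arrow $g:b\to b'$ with $b,b'\in B$. After multiplying $g$ by an element of $K_b$, conjugation by $g$ is a pinned isomorphism $\phi:K_b\to K_{b'}$.

For slices $U,U'$ at $b,b'$, the manifold $s^{-1}(U)\cap t^{-1}(U')$ is a cross-section for the left and right actions of $\K$ on $\G$. So it is a Hamiltonian $K_{b'}\times K_b$-space of dimension $2\dim K_b$. The momentum map is constant on the orbit of $g$, and the stabilizer of $g$ is the graph of $\phi$. Hence this orbit is Lagrangian. The same holds for the orbit of $(1,b)$ in $K_b\ltimes U$, where $K_{b'}$ acts on the left through $\phi^{-1}$.

The equivariant Lagrangian neighborhood theorem gives an equivariant symplectomorphism $\Psi$ between connected neighborhoods of the two orbits, with $\Psi(1,b)=g$. It preserves momentum maps up to constants, so $s\Psi=s$ and $t\Psi=b'+\phi_*(t-b)$. Then $\beta(\xi)=\Psi(1,\xi)$ is a pinned bisection on a smaller slice.
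\end{proof}

A pinned bisection on $U$ restricts to a pinned bisection at each point of $U\cap B$. So the germs of pinned bisections, with the sheaf topology, form an \'etale groupoid $\E\rightrightarrows B$.

Let $\cZ\subset\E$ consist of the germs with $\beta(b)\in\K$. For such a germ $b'=b$, and $\phi$ is inner and pinned, hence trivial. So $\beta(\xi)=(z(\xi),\xi)$, where $z$ is equivariant and $z(\xi)\in Z(K_\xi)$. Thus $\cZ$ is a sheaf of abelian groups and an open normal subgroupoid of $\E$. We define the \'etale groupoid
\[
\B:=\E/\cZ .
\]
By Lemma \ref{lem:exist} its arrows are the elements of $\K\backslash\G/\K$. It acts on $\cZ$ by conjugation. The isomorphism $\phi$ depends only on the class of $\beta$ in $\B$.

\begin{lemma}\label{lem:glue}
Let $S$ be a Hamiltonian $\K$-space. The formula $\beta_S(p)=\beta(J(p))\cdot p$ gives a bijection between:
\begin{itemize}
\item[i)] extensions of the action to a Hamiltonian $\G$-action;
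\item[ii)] assignments, to each pinned bisection $\beta$, of a $\phi$-equivariant symplectomorphism $\beta_S:J^{-1}(U)\to J^{-1}(U')$ covering $t\beta$, which respect restriction and composition and are given by the $\K$-action when $\beta$ has values in $\K$.
\end{itemize}
A $\K$-equivariant map is $\G$-equivariant if and only if it commutes with all $\beta_S$.
\end{lemma}
\begin{proof}
An extension gives such an assignment because $\beta^*\Omega=0$. Conversely, write an arrow as $g=k'\beta(b)k^{-1}$ with $k,k'\in\K$, and put $g\cdot p=k'\beta_S(k^{-1}p)$. In two such expressions $b$ is the same, the germs of $\beta$ differ by an element of $\cZ$, and the arrows $k$ differ by an element of $K_b$. So $g\cdot p$ is well defined. It is an action by equivariance and compatibility with composition.

Every $\xi\in U$ is $K_b$-conjugate to a point of $U\cap B$. Hence the same formula holds for $g=k'\beta(\xi)k^{-1}$. Since $\K$ is open, the maps
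\[
(k',p,k)\mapsto k'\cdot(\beta(J(p)),p)\cdot k^{-1},\qquad p\in J^{-1}(U),
\]
are submersions into $\G\times_MS$. Their images cover it, so the action is smooth.

The form $m^*\omega-\mathrm{pr}_S^*\omega-\mathrm{pr}_\G^*\Omega$ on the action groupoid is multiplicative. It vanishes on $\K\ltimes S$, and it pulls back to zero under $p\mapsto(\beta(J(p)),p)$. So it pulls back to zero under these submersions, and therefore vanishes. The last assertion follows from the formula for $g\cdot p$.
\end{proof}

\subsection{Background on spherical varieties}\label{sec:sphvar}
Let $K$ be pinned and let $Y$ be a spherical $K^\C$-variety. Its lattice $\Lambda$ consists of the weights $\chi$ of Borel eigenfunctions $f_\chi\in\C(Y)$. Each $f_\chi$ is unique up to a scalar. A color $D$ (a Borel-stable prime divisor of the open orbit) defines $\nu_D\in\Hom(\Lambda,\Z)$ by $\nu_D(\chi)=\mathrm{ord}_Df_\chi$. We use the following facts. For (S1) and (S2) see also \cite[\S2.2]{PVS}.

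\smallskip\noindent
(S1) \cite{Kn96} There is a linearly independent set $\Pi(Y)\subset\Lambda$ of sums of simple roots with the following properties. Through its action on the $f_\chi$, the equivariant automorphism group of the open orbit is $\bigcap_{\sigma\in\Pi(Y)}\ker\sigma\subset\Hom(\Lambda,\C^*)$. The quotient of the open orbit by this group has a wonderful compactification, with spherical roots $\Pi(Y)$. The reflections in $\Pi(Y)$ generate the little Weyl group. If $Y$ is affine, these automorphisms extend to $Y$.

\smallskip\noindent
(S2) \cite[Theorem 2]{Lo2} The set $\Pi(Y)$ is obtained from the primitive spherical roots of $Y$ by doubling exactly the following ones:
\begin{itemize}
\item a simple root whose two colors satisfy $\nu_{D^+}=\nu_{D^-}$;
\item $\alpha_1+\dots+\alpha_n$ of type $B_n$, if $\alpha_2,\dots,\alpha_n$ move no color;
\item $2\alpha_1+\alpha_2$ of type $G_2$;
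\item a root outside the root lattice.
\end{itemize}
Simple roots, and the roots of type $B_n$ and $G_2$ just listed, are not doubles of spherical roots.

\smallskip\noindent
(S3) \cite{Lo1} If $Y$ is smooth and affine, then $\C[Y]=\bigoplus_{\lambda\in C\cap\Lambda}V_\lambda$ for a polyhedral cone $C\subset\ft^+$ spanning $\R\Lambda$, and $Y$ is determined by $(C,\Lambda)$.

\smallskip
We call the pairs $(C,\Lambda)$ in (S3) \textbf{spherical pairs} for $K$. They are characterized combinatorially in \cite{PVS}.

\begin{defi}
A root $\sigma\in\Pi(Y)$ is \textbf{odd} if $\sigma=\alpha_1+\dots+\alpha_n$ with support of type $A_n$ and $n$ odd. Its \textbf{ends} are $\alpha_1,\alpha_n$ if $n\geq3$. If $n=1$ they are $\nu_{D^+},\nu_{D^-}$, where $D^\pm$ are the colors moved by $\sigma$. These are distinct by (S2).

For a pinned automorphism $\gamma$ preserving $C$, $\Lambda$ and $\sigma$, put $\varepsilon_\sigma(\gamma)=-1$ if $\sigma$ is odd and $\gamma$ exchanges its ends. In all other cases put $\varepsilon_\sigma(\gamma)=1$.
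\end{defi}

Let $Y$ be smooth and affine. A \emph{potential} on $Y$ is a finite sum $\rho=\sum_\lambda\rho_\lambda$ over a generating set of the monoid $C\cap\Lambda$. Here $\rho_\lambda=\sum_j|h_j|^2$, for a basis $(h_j)$ of $V_\lambda$ that is orthonormal for some invariant Hermitian product. The potentials form a convex set.

Each potential is the squared norm for a closed equivariant embedding of $Y$ in a unitary representation. So it makes $Y$ a Hamiltonian $K$-space $Y_\rho$, with form $d\eta_\rho$, where $\eta_\rho$ is a fixed multiple of $d^c\rho$. We choose the multiple so that $\langle J(p),h\rangle=-\langle hp,p\rangle$ for $h=h^\dagger$, where $\fk^*$ is paired with $i\fk$ in the way that weights are.

\subsection{The local theory and the proof of Theorem \ref{thm:image}}
Parts a) and b) of the next theorem are in \cite[\S2]{Kn11} and rest on (S3). Parts c) and d) are the description of the automorphism sheaf in \cite{Kn11}, which is phrased in terms of local root systems in \cite{Kn22}. On the normalization of the roots, see Remark \ref{rem:norm}.

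\begin{thm}[Knop, Losev]\label{thm:local}
Let $K$ be compact and connected and let $S$ be a multiplicity-free Hamiltonian $K$-space. Let $\psi:X=S/K\to\ft^+$ be the induced map, and let $x\in X$ and $b=\psi(x)$.
\begin{itemize}
\item[a)] There is a spherical pair $(C_x,\Lambda_x)$ for $K_b$ such that $\psi$ maps a neighborhood of $x$ homeomorphically onto a neighborhood of $b$ in $b+C_x$. The lattice is locally constant and is determined as follows. Let $\mathring X$ be the set where $C_x$ is a linear space, and let $\Sigma$ be the part of $J^{-1}(\ft^+)$ over $\mathring X$. Then the $T$-action makes $\Sigma\to\mathring X$ a principal bundle for $A=\Hom(\Lambda,U(1))$. The set $K\cdot\Sigma$ is dense.
\item[b)] The triple $(b,C_x,\Lambda_x)$ determines $S$ over a neighborhood of $x$, up to isomorphism. Each $Y_\rho$ is multiplicity-free, and its zero level is a single orbit, with triple $(0,C,\Lambda)$. So all triples occur.
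\item[c)] Let $\Pi_x$ and $W_x$ be the roots and the little Weyl group of the variety of $(C_x,\Lambda_x)$. For $y$ near $x$ one has $\Pi_y=\{\sigma\in\Pi_x:\sigma\perp\psi(y)-b\}$.
\item[d)] The germs at $x$ of automorphisms of $S$ correspond bijectively, through their action on $\Sigma$, to the germs of maps $a\exp(df):X\to A$. Here $a\in A$ satisfies $\sigma(a)=1$ for all $\sigma\in\Pi_x$, and $f$ is a smooth function on $b+\R\Lambda_x$ that is invariant under $W_x$ acting with origin $b$.
\end{itemize}
\end{thm}

\begin{defi}\label{def:sph}
A \textbf{spherical $\B$-space} is a second countable Hausdorff space $X$, with a continuous $\B$-action along a map $\psi:X\to B$, and a locally constant $\B$-invariant family of subgroups $\Lambda_x$ of the character lattices. We require that for each $x$, with $b=\psi(x)$, there is a spherical pair $(C_x,\Lambda_x)$ for $K_b$ such that $\psi$ maps a neighborhood of $x$ homeomorphically onto a neighborhood of $b$ in $b+C_x$.
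\end{defi}

\begin{proof}[Proof of Theorem \ref{thm:image}]
The space $S$ is multiplicity-free for $\K$, so Theorem \ref{thm:local}a applies. The maps $\beta_S$ of Lemma \ref{lem:glue} descend to a continuous action of $\E$ on $S/\K$, in which $\cZ$ acts trivially. They preserve $\Sigma$ and are $\phi$-equivariant, so they match the lattices.
\end{proof}

\section{Classification in terms of torsors}\label{part:tors}
Fix a spherical $\B$-space $X$. In this part we use anti-symplectic maps to single out a class of sections of $\Sigma$. The sheaf of these sections turns out to be a complete invariant.

\subsection{The sheaves}
The \textbf{wall space} of $X$ is
\[
X^\sharp=\{(x,\sigma):x\in X,\ \sigma\in\Pi_x\},
\]
topologized so that $\sigma$ is locally constant. Let $r:X^\sharp\to X$ be the projection. Each $\sigma\in\Pi_x$ is a sum of simple roots of $K_{\psi(x)}$, so $C_x\cap\sigma^\perp$ is a face of $C_x$. By Theorem \ref{thm:local}c, over a neighborhood of $x$ the space $X^\sharp$ is the disjoint union of these faces.

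Let $\Q$ be the direct image under $r$ of the sheaf of locally constant $U(1)$-valued functions. Thus $\Q_x=U(1)^{\Pi_x}$. Let $\hL$ be the sheaf of sections of the torus bundle $A\to X$ that near each $x$ have the form $a\exp(df)$, with $a\in A_x$ arbitrary and $f$ as in Theorem \ref{thm:local}d.

On the wall of $\sigma$ we have $df(\sigma)=0$, so $\sigma(a\exp(df))=\sigma(a)$ is constant there. This defines a morphism $\hL\to\Q$, which is surjective because $\Pi_x$ is linearly independent. Its kernel is $\cL$, and we obtain the sequence \eqref{eq:ses} of $\X$-sheaves. By Theorem \ref{thm:local}d, $\cL$ is the automorphism sheaf of every $\K$-space over an open subset of $X$.

A section $z$ of $\cZ$ acts on such a space by an automorphism. On $\Sigma$ it acts by the image of $z\circ\psi$ under $T\to A$. This defines the equivariant morphism $\iota:\psi^{-1}\cZ\to\cL$.

\subsection{Real sections}
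Let $S$ be a $\K$-space over an open subset of $X$.

\begin{defi}
A \textbf{conjugation} of $S$ is an anti-symplectic diffeomorphism $\tau$ that induces the identity on $S/\K$ and satisfies $\tau(kp)=\theta(k)\tau(p)$ and $J\circ\tau=-\theta^*\circ J$. A \textbf{real section} at $x\in X$ is a continuous section of $\Sigma$ over $O\cap\mathring X$, for a neighborhood $O$ of $x$, that is fixed by a conjugation defined over $O$.
\end{defi}

\begin{lemma}\label{lem:real}
Real sections at $x$ exist. The germs of any two differ by an element of $\hL_x$ whose image lies in $\{\pm1\}^{\Pi_x}$. Starting from a given real section, every element of $\{\pm1\}^{\Pi_x}$ arises in this way.
\end{lemma}
\begin{proof}
Let $\bar S$ be $S$ with the form $-\omega$ and the action twisted by $\theta$. Its momentum map is $-\theta^*J$. Since $-\theta^*$ is the identity on $\ft^*$, the spaces $S$ and $\bar S$ have the same $\psi$ and $\Lambda$. By Theorem \ref{thm:local}b they are isomorphic over a convex neighborhood $O$ of $x$. Such an isomorphism is a conjugation $\tau$.

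The map $\tau$ preserves each fiber of $\Sigma$, and $\tau(ap)=a^{-1}\tau(p)$ for $a\in A$. So its fixed set in $\Sigma$ is a principal covering for the $2$-torsion subgroup of $A$. This covering has a section over the convex set $O\cap\mathring X$.

Let $s$ and $s'=us$ be fixed by conjugations $\tau$ and $\tau'$. After shrinking $O$ we have $\tau'=\ell\circ\tau$ with $\ell=a\exp(df)$ in $\cL$. Then $\tau's'=s'$ reads $u^2=\ell$. Since $O\cap\mathring X$ is connected, $u=a'\exp(df/2)$ for a constant $a'$ with $a'^2=a$. So $u\in\hL_x$, and $\sigma(a')=\pm1$ for $\sigma\in\Pi_x$.

Conversely, if $a'\in A_x$ satisfies $\sigma(a')=\pm1$ for all $\sigma\in\Pi_x$, then $a'^2\circ\tau$ is a conjugation near $x$. It fixes $a's$.
\end{proof}

By the lemma, the $\hL$-translates of real sections form an $\hL$-torsor $\cP(S)$. The classes of real sections form an $r_*\{\pm1\}$-torsor inside the $\Q$-torsor $\cP(S)/\cL$. Such a torsor is the same thing as a double cover of the wall space.

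These constructions are functorial in $S$, and automorphisms of $S$ act trivially on $\cP(S)/\cL$. Moreover, $\K$-spaces over $X$ exist locally and are locally isomorphic. So the local double covers glue canonically to a double cover
\[
\cR\to X^\sharp,
\]
whether or not a global $S$ exists. Let $\cW$ be the $\Q$-torsor induced by $\cR$. For every $S$ we have a canonical isomorphism $\pi_S:\cP(S)/\cL\to\cW$.

A pinned bisection $\beta$ transports a $\K$-space $S$ over an open subset of $\psi^{-1}(U\cap B)$ to a $\K$-space $\beta_*S$ over the corresponding open subset of $\psi^{-1}(U'\cap B)$. The cross-section stays the same, $K_{b'}$ acts on it through $\phi^{-1}$, and the momentum map becomes $t\beta\circ J$. Chevalley involutions are compatible with $\phi$ and with passing to $K_b$. So transport preserves conjugations and real sections. It depends only on the class of $\beta$ in $\B$. This makes $\cR$ and $\cW$ equivariant under $\B$.

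\subsection{The equivalence}
Let $\mathcal A$ be an abelian $\X$-sheaf with a morphism $\psi^{-1}\cZ\to\mathcal A$. A \textbf{twisted $\mathcal A$-torsor} is an $\E$-equivariant $\mathcal A$-torsor on which $\cZ\subset\E$ acts through this morphism. A \textbf{twisted lift} of $\cW$ is a twisted $\hL$-torsor $\cP$, with respect to $\iota$, together with an equivariant isomorphism of $\Q$-torsors $\pi:\cP/\cL\to\cW$.

\begin{thm}\label{thm:equiv}
The functor $S\mapsto(\cP(S),\pi_S)$ is an equivalence from the groupoid of $\G$-spaces over $X$ to the groupoid of twisted lifts of $\cW$.
\end{thm}
\begin{proof}
First compare $\K$-spaces with pairs $(\cP,\pi)$ without equivariant structure, over any open subset of $X$. On both sides, objects exist locally, any two are locally isomorphic, and the automorphism sheaf is $\cL$. The functor is the identity on $\cL$, so it is fully faithful.

A given pair is locally the image of $\K$-spaces. Its transition maps lift uniquely to isomorphisms of these spaces, which therefore glue. The result is Hausdorff and second countable because $X$ is. So the non-equivariant functor is an equivalence.

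By Lemma \ref{lem:glue}, a $\G$-action on $S$ inducing the given action on $X$ is a family of isomorphisms $\beta_*S\to S$ over the sets $\psi^{-1}(U'\cap B)$. The family must respect restriction and composition, and must equal $\iota(z)$ for $z$ in $\cZ$. Our functor commutes with transport. So these families correspond bijectively to the actions of $\E$ that make $(\cP(S),\pi_S)$ a twisted lift. Morphisms correspond by the last assertion of Lemma \ref{lem:glue}.
\end{proof}

\section{The sign class}\label{part:sign}
In this part we compute the cover $\cR$. We reduce the problem to the action of a pinned automorphism on one local model, then to its action on $f_\sigma$, and finally to wonderful varieties of rank one.

\subsection{Statement and reduction to a local model}
Let $\mathring X^\sharp\subset X^\sharp$ be the set of $(x,\sigma)$ for which $C_x\cap\sigma^\perp$ is a linear space. Locally it is the relative interior of the wall. On it the data $(K_{\psi(x)},C_x,\Lambda_x,\sigma)$ are locally constant.

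Every point of $X^\sharp$ has a basis of neighborhoods that meet $\mathring X^\sharp$ in non-empty convex sets. So restriction to $\mathring X^\sharp$ is an equivalence on $\B$-equivariant double covers.

\begin{defi}\label{def:sign}
Let $\cD\to X^\sharp$ be the equivariant double cover whose fiber at $(x,\sigma)\in\mathring X^\sharp$ is the set of ends of $\sigma$ if $\sigma$ is odd, and $\{\pm1\}$ with trivial action otherwise. The \textbf{sign class} $w(X)\in H^1(\X,\Q)$ is the class of the $\Q$-torsor induced by $\cD$. It satisfies $2w(X)=0$.
\end{defi}

\begin{thm}\label{thm:sign}
The equivariant double covers $\cR$ and $\cD$ are isomorphic. In particular $[\cW]=w(X)$.
\end{thm}

A \emph{model} is a quadruple $d=(K,C,\Lambda,\sigma)$, where $K$ is pinned, $(C,\Lambda)$ is a spherical pair with variety $Y$, and $\sigma\in\Pi(Y)$. Isomorphisms of models are pinned isomorphisms matching the data. All tangent cones of $C$ occur arbitrarily near $0$, so $C$ is a spherical space for $K\ltimes\fk^*$. Let $R(d)$ be the fiber of its cover $\cR$ at $(0,\sigma)$. By transport, $R(d)$ is functorial in $d$.

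\begin{prop}\label{prop:char}
An automorphism $\gamma$ of $d$ acts on $R(d)$ by the sign $\varepsilon_\sigma(\gamma)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:sign}, assuming Proposition \ref{prop:char}]
Let $D(d)$ be the set of ends of $\sigma$, or $\{\pm1\}$ if $\sigma$ is not odd. Choose a bijection $R(d)\to D(d)$ for one model in each isomorphism class. By the proposition, these choices extend to an isomorphism of functors $R\cong D$.

For $(x,\sigma)\in X^\sharp$ put $d_x=(K_{\psi(x)},C_x,\Lambda_x,\sigma)$. Taking a cross-section and subtracting $\psi(x)$ from the momentum map identifies $\cR_{(x,\sigma)}$ with $R(d_x)$. This is compatible with the action of $\B$. We obtain an equivariant fiberwise bijection $\cR\to\cD$ over $\mathring X^\sharp$, and it remains to see that it is continuous.

For this we may take $X=C$, with the wall of $\sigma$ a linear space $\fz$. Then $\fz=C\cap-C$ consists of $K$-fixed vectors. The identification $\cR_{(0,\sigma)}=R(d)=\cR_{(\zeta,\sigma)}$, for $\zeta\in\fz$, is given by adding $\zeta$ to momentum maps. These shifts define an action of the abstract group $\fz$ on the double cover of the wall, by homeomorphisms lifting the translations. The cover has two sheets and $\fz$ is divisible, so every shift preserves each sheet. This proves continuity.
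\end{proof}

\subsection{Real sections of a spherical variety}
Fix a model $d$ with variety $Y$. We work near the zero level of $Y_\rho$.

\begin{lemma}\label{lem:open}
For every potential, $\Sigma$ lies in the open Borel orbit. So each $f_\chi$ is regular and non-zero on $\Sigma$.
\end{lemma}
\begin{proof}
Let $p\in\Sigma$ and $\xi=J(p)$. Let $\mathfrak n$ be the sum of the root spaces with $\langle\xi,\alpha^\vee\rangle>0$, with root vectors normalized by $[e_\alpha,e_\alpha^\dagger]=\alpha^\vee$. By Theorem \ref{thm:local}a, $\dim_\C Y=\dim_\C\mathfrak n+\dim A$. For $u=h+\sum u_\alpha e_\alpha\in\ft^\C\oplus\mathfrak n$ we have
\[
|up|^2-|u^\dagger p|^2=\langle\xi,[u,u^\dagger]\rangle=\sum|u_\alpha|^2\langle\xi,\alpha^\vee\rangle .
\]
If $up=0$, then all $u_\alpha$ vanish and $hp=h^\dagger p=0$. So $h$ lies in the complexified Lie algebra of $\ker(T\to A)$. The Borel orbit of $p$ therefore has dimension at least $\dim_\C Y$.
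\end{proof}

\begin{rem}\label{rem:norm}
The lengths of the roots matter for us, so we confirm that the normalization in Theorem \ref{thm:local} is the one of (S1). Let $A'\subset A$ be the closed subgroup of constant automorphism germs of $Y_\rho$ at the zero level, and let $A^\Pi=\bigcap_{\sigma\in\Pi(Y)}\ker\sigma\subset A$.

The group $A^\Pi\subset\mathrm{Aut}(Y)$ preserves $\rho$, and by Lemma \ref{lem:open} it acts on $\Sigma$ by the corresponding constants. So $A^\Pi\subset A'$. Conversely, the $m$-torsion subgroup of $A'$ acts on the symplectic normal bundle $K\times_HV$ of the zero level. This action is faithful, since a map of finite order with unipotent differential at a fixed point is locally the identity. It preserves an invariant compatible complex structure, so the subgroup acts faithfully on $K^\C\times_{H^\C}V\cong Y$. By (S1) the $m$-torsion subgroups of $A'$ and $A^\Pi$ then have the same order, for every $m$. Hence $A'=A^\Pi$.
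\end{rem}

\begin{lemma}\label{lem:tau}
There is an antiholomorphic involution $\tau$ of $Y$ that is a conjugation of every $Y_\rho$ near its zero level.
\end{lemma}
\begin{proof}
The complex conjugate variety of $Y$, with $K$ acting through $\theta$, has the same weights as $Y$. By (S3) there is an antiholomorphic automorphism $\tau$ with $\tau(ky)=\theta(k)\tau(y)$.

The map $h\mapsto\overline{h\circ\tau}$ preserves each $V_\lambda$ and its highest weight line. It multiplies the invariant norm of $V_\lambda$ by some $c_\lambda>0$. Looking at the $f_\lambda$, we see that $c_\lambda$ is multiplicative in $\lambda$ and that $\tau^2$ acts on $f_\lambda$ by $c_\lambda^2$. By (S1), $c^2$ is trivial on $\Pi(Y)$. Hence so is $c$, and $c$ defines an automorphism of $Y$.

After correcting $\tau$ by this automorphism we have $c=1$. Then $\tau^2=1$ and $\rho\circ\tau=\rho$ for every potential. So $\tau^*\eta_\rho=-\eta_\rho$, which shows that $\tau$ is anti-symplectic and that $J\circ\tau=-\theta^*\circ J$. Finally, $\tau$ preserves $\psi$, and $\psi$ is injective near the zero level.
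\end{proof}

Call a section of $\Sigma$ near $0$ \emph{flat} if every $f_\chi$ has constant argument along it. Scale each $f_\chi$ so that $\overline{f_\chi\circ\tau}=f_\chi$. Along a $\tau$-fixed section the $f_\chi$ are real and non-zero, so such a section is flat.

Since $f_\chi(ap)=\chi(a)^{-1}f_\chi(p)$, the flat sections form a single $A$-orbit. They therefore belong to $\cP(Y_\rho)_0$, and they represent all elements of $\cW_0$. Let $\cW_\sigma\supset R(d)$ be the $\sigma$-component of $\cW_0$, which is a $U(1)$-torsor. Evaluating $|f_\sigma|/f_\sigma$ on flat sections gives a trivialization
\[
\chi_\rho:\cW_\sigma\to U(1).
\]
An automorphism of $d$ can have infinite order, and then it need not preserve any potential. For this reason we need the next lemma.

\begin{lemma}\label{lem:moser}
The trivialization $\chi_\rho$ does not depend on $\rho$.
\end{lemma}
\begin{proof}
Let $\rho_t$ be a segment of potentials and $\eta_t=\eta_{\rho_t}$. Define the vector field $v_t$ by $d\eta_t(v_t,\cdot)=-\dot\eta_t$. It is invariant under $K$ and $\tau$. For $t$ near $t_0$, its flow $\Phi_t$ starting at time $t_0$ is defined near the compact zero level of $Y_{\rho_{t_0}}$.

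The derivative of $\Phi_t^*\eta_t$ is the differential of an invariant function. So $\Phi_t$ intertwines the symplectic forms and the momentum maps. It also commutes with $\tau$. If $s$ is a $\tau$-fixed section for $\rho_{t_0}$, then $\Phi_t\circ s$ is a $\tau$-fixed section for $\rho_t$, and it represents the same element of $\cW_0$.

The function $f_\sigma(\Phi_t\circ s)$ is real and non-zero, so its sign does not depend on $t$. Thus $\chi_{\rho_t}$ is locally constant in $t$.
\end{proof}

\subsection{The computation in rank one}
Let $\gamma$ be an automorphism of $d$. By (S3) there is an automorphism $\tilde\gamma$ of the variety $Y$ with $\tilde\gamma(gy)=\gamma(g)\tilde\gamma(y)$. It permutes the $f_\chi$ up to scalars.

\begin{lemma}\label{lem:rankone}
We have $f_\sigma\circ\tilde\gamma=\varepsilon_\sigma(\gamma)f_\sigma$.
\end{lemma}
\begin{proof}
Suppose first that $\sigma$ is a simple root $\alpha$. Let $P_\alpha$ be the corresponding minimal parabolic subgroup. Since $\alpha$ moves two colors, the quotient of the open $P_\alpha$-orbit by the radical of $P_\alpha$ is the $PGL_2$-variety $\{(u,v)\in\PP^1\times\PP^1:u\neq v\}$. The colors are $u=\infty$ and $v=\infty$, and $f_\alpha$ is a multiple of $1/(u-v)$.

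Being pinned, $\gamma$ acts trivially on this $PGL_2$. So $\tilde\gamma$ induces either the identity or the exchange of $u$ and $v$. It is the exchange exactly when $\gamma$ exchanges the distinct functionals $\nu_{D^\pm}$. This proves the lemma for simple $\sigma$.

Now let $\sigma$ be non-simple. The map $\tilde\gamma$ acts on the wonderful variety of (S1). Take its wonderful subvariety with the single spherical root $\sigma$, and localize it at the support of $\sigma$ \cite[\S\S1.1.4, 1.2.3]{BL}. This gives a $\tilde\gamma$-stable subvariety $Y'$. It is wonderful of rank one, with root $\sigma$, for the adjoint group $G'$ whose simple roots are the support of $\sigma$.

Near the point fixed by the opposite Borel subgroup, $1/f_\sigma$ is an equation of the boundary divisor of $\sigma$. That point lies in $Y'$, and the divisor does not contain $Y'$. So $f_\sigma$ restricts to a non-zero rational function on $Y'$, and we may compute there.

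Since $\sigma\in\Pi(Y)$ is not simple, it is of none of the types doubled in (S2). Applying (S2) and (S1) to $Y'$, we find that $Y'$ has no non-trivial $G'$-automorphism. So $\tilde\gamma|_{Y'}$ is the unique $\gamma$-twisted automorphism of $Y'$. If $\gamma$ fixes the support of $\sigma$ pointwise, it is the identity and we are done. Otherwise the support has a non-trivial diagram automorphism fixing $\sigma$. The list of rank one wonderful varieties \cite[\S1.1.6]{BL} then leaves two families. As all pinnings are conjugate, we may use any convenient one.

\emph{Type $A_n$, $n\geq2$, with $\sigma=\alpha_1+\dots+\alpha_n$.} Here $Y'=\PP^n\times\PP^n$, with $g(u,v)=(gu,g^{-T}v)$, and
\[
f_\sigma=\frac{u_{n+1}v_1}{\sum_iu_iv_i}.
\]
Let $E$ be the orthogonal matrix with $Ee_i=(-1)^ie_{n+2-i}$. The pinned automorphism is $g\mapsto Eg^{-T}E^{-1}$, and $\tilde\gamma(u,v)=(Ev,Eu)$. The denominator is preserved, while $(Ev)_{n+1}=-v_1$ and $(Eu)_1=(-1)^{n+1}u_{n+1}$. So $f_\sigma$ is multiplied by $(-1)^n$, as claimed.

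\emph{Type $D_n$, $n\geq2$, with $\sigma=2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n$.} This includes $D_2=A_1\times A_1$ and $D_3=A_3$, and $\sigma$ is not odd. Here $Y'=\PP(\C^{2n})$ and
\[
f_\sigma=\frac{u_{-1}^2}{\sum_{i=1}^nu_iu_{-i}}.
\]
The reflection exchanging $u_n$ and $u_{-n}$ induces the pinned automorphism, and it fixes $f_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
The function $\rho'=\rho\circ\tilde\gamma^{-1}$ is a potential, and $\tilde\gamma$ is an isomorphism from the transport of $Y_\rho$ by $\gamma$ to $Y_{\rho'}$. So $\gamma$ sends the class of a flat section $s$ of $Y_\rho$ to the class of the flat section $\tilde\gamma\circ s\circ\gamma_*^{-1}$ of $Y_{\rho'}$. By Lemma \ref{lem:rankone}, $\chi_{\rho'}\circ\gamma=\varepsilon_\sigma(\gamma)\chi_\rho$. By Lemma \ref{lem:moser}, $\chi_{\rho'}=\chi_\rho$.
\end{proof}

\section{The first structure theorem and the splitting theorem}\label{part:main}
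In this part we translate Theorems \ref{thm:equiv} and \ref{thm:sign} into cohomology, and then return to the examples.

\subsection{The Lagrangian Dixmier--Douady class}
The cohomology of an \'etale groupoid is that of its topos of equivariant sheaves. We use the following standard facts about an abelian sheaf $\mathcal A$ in a topos \cite[Chapter IV]{Gi}.
\begin{itemize}
\item A gerbe with band $\mathcal A$ has a class in $H^2(\mathcal A)$, which vanishes exactly when the gerbe has a global object. The isomorphism classes of global objects then form a torsor under $H^1(\mathcal A)$.
\item Classes are compatible with products, pull-backs and morphisms of gerbes.
\item The gerbe of lifts of a torsor along a short exact sequence has as its class, up to sign, the image of that torsor under the connecting map.
\end{itemize}

Twisted $\cZ$-torsors make sense over any \'etale $\B$-space. One exists over $t:\B\to B$, which covers the final object of the topos: take $\E\to\B$ with left multiplication. The isomorphisms between two twisted torsors form an $\E$-equivariant $\cZ$-torsor on which the subgroupoid $\cZ$ acts trivially, that is, a $\B$-equivariant $\cZ$-torsor. So twisted $\cZ$-torsors form a gerbe with band $\cZ$.

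\begin{defi}\label{def:DD}
The \textbf{Lagrangian Dixmier--Douady class} $c(\G)\in H^2(\B,\cZ)$ is the class of this gerbe.
\end{defi}

\begin{rem}\label{rem:split}
This is the class of the extension $\cZ\to\E\to\B$. Up to sign, it is represented by the cocycle measuring the failure of local lifts from $\B$ to $\E$ to be multiplicative.

It vanishes if and only if the extension splits after the $V_i$ are replaced by the members of an invariant open cover. Indeed, a splitting makes $\cZ$ itself a twisted torsor. Conversely, a twisted torsor has a section after such a refinement, and the stabilizer of that section in $\E$ maps isomorphically onto $\B$.
\end{rem}

\subsection{Proof of Theorems \ref{thm:first} and \ref{thm:split}}
Consider three stacks on the topos of $\X$-sheaves:
\begin{itemize}
\item the stack $\mathfrak Z$ of twisted $\psi^{-1}\cZ$-torsors;
\item the stack $\mathfrak L$ of $\B$-equivariant $\hL$-torsors lifting $\cW$;
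\item the stack $\mathfrak M$ of twisted lifts of $\cW$.
\end{itemize}
The first is a gerbe with class $\psi^*c(\G)$. The second is a gerbe with band $\cL$. By Theorem \ref{thm:sign} its class is $\delta w(X)$, and the sign is immaterial since $2w(X)=0$.

The contracted product over $\psi^{-1}\cZ$ defines a morphism $\mathfrak Z\times\mathfrak L\to\mathfrak M$. Indeed, $\iota$ takes values in $\cL$, so this product does not change the quotient by $\cL$. In particular $\mathfrak M$ has objects locally. The isomorphisms between two twisted lifts form a $\B$-equivariant $\cL$-torsor, so $\mathfrak M$ is a gerbe with band $\cL$.

On bands, our morphism is $(z,\ell)\mapsto\iota(z)\ell$. Therefore
\[
[\mathfrak M]=\iota_*\psi^*c(\G)+\delta w(X).
\]
By Theorem \ref{thm:equiv}, $\MF(X)$ is the set of isomorphism classes of global objects of $\mathfrak M$. Both theorems follow. \qed

\subsection{The examples}\label{sec:ex}
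We first describe $\cZ$. A germ $z\in\cZ_b$ can be written as $z(b)\exp\zeta$, with $z(b)\in Z(K_b)$ and $\zeta:U\to\fk_b$ equivariant. Since $\zeta(\xi)$ fixes $\xi$, the Liouville form pulls back under the bisection to $\langle\xi,d\zeta\rangle$. This is closed exactly when $\zeta=df$ for a $K_b$-invariant function $f$.

Restriction to $\ft^*$ identifies such functions with the smooth functions invariant under the Weyl group of $K_b$. So $\cZ_b$ is the group of germs $z_0\exp(df):B\to T$, with $z_0\in Z(K_b)$ and $f$ smooth and invariant under that Weyl group.

\emph{Example \ref{ex:reg}.} The $K_i$ are tori, $\B=\G/\cT$, and $\cZ$ is the sheaf of Lagrangian sections of $\cT$. The spherical pairs are those for which $C$ is a smooth cone spanning $\R\Lambda$, and $\Pi_x=\emptyset$. In the faithful case $\cL$ is the sheaf of \cite{Mol}. By Remark \ref{rem:split}, $\iota_*\psi^*c(\G)$ is the class defined there, up to sign. For $X=B$ with $n$ times the character lattice, the $n$-th power map identifies $A$ with $T$ and $\cL$ with $\cZ$. Then $\iota$ becomes multiplication by $n$.

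\emph{Example \ref{ex:two}.} The local model at $b$ is the symmetric variety $K_b^\C/(K_b^\C)^\theta$. Its highest weights are twice the dominant weights, and its roots are the $2\alpha$ with $\alpha$ simple \cite{DP}. None of them is odd, so $w(X)=0$. Squaring identifies $A$ with $T$, and the character $2\alpha$ of $A$ with the character $\alpha$ of $T$. So it identifies $\cL$ with $\cZ$, and $\iota$ becomes multiplication by $2$.

\emph{Example \ref{ex:sign}.} The automorphism $g\mapsto g/\det g$ is the identity on $SU(2)$ and inverts the center. So it is pinned, and it preserves the given cone. Present $\G$ by the products of $\mathfrak u(2)^*$ with small integral affine charts of $\widetilde F$. The unit arrows between overlapping charts split $\E\to\B$, so $c(\G)=0$.

Suppose that $S$ is a $\G$-space over $X$. By Theorem \ref{thm:local}b, near $J^{-1}(0\times F)$ it is locally isomorphic to $T^*S^3\times\cT_{\widetilde F}$. So $J^{-1}(0\times F)/\cT_F$ is a principal $SU(2)$-bundle over $F$. The bundle of centers of the groups $U(2)$ acts freely on it by gauge transformations. Hence the adjoint bundle contains the real line bundle with class $v$.

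The adjoint bundle has rank three and total Stiefel--Whitney class $1$, because $BSU(2)$ is $3$-connected. The complement of the line bundle therefore has rank two and total class $(1+v)^{-1}$. This forces $v^3=0$. So if $v^3\neq0$, then $\MF(X)=\emptyset$, and Theorem \ref{thm:split} gives $\delta w(X)\neq0$.

\section{The second and third structure theorems}\label{part:ext}
In this part $\G$ is proper, and $\G|_{V_i}=G_i\ltimes V_i$ as in Proposition \ref{prop:pres}. We define the ext-invariant and prove Theorem \ref{thm:second}.

\subsection{The ext-invariant}
Let $x\in X$ and $b=\psi(x)$. Let $\Gamma_x$ be the finite isotropy group of $\X$ at $x$. Let $N_x\subset\G_b$ consist of the elements that fix $x$ and preserve the pinning of $K_b$. There is an exact sequence
\[
1\to Z(K_b)\to N_x\to\Gamma_x\to1 .
\]

\begin{defi}\label{def:I}
The set $I_x\subset H^1(N_x,A_x)$ consists of the classes of cocycles $\kappa$ such that:
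\begin{itemize}
\item[i)] on $Z(K_b)$, the cocycle $\kappa$ is the restriction of $T\to A_x$;
\item[ii)] $\sigma(\kappa(n))=\varepsilon_\sigma(n)$ whenever $\sigma\in\Pi_x$ and $n\in N_x$ fixes $\sigma$.
\end{itemize}
\end{defi}

In the regular faithful case ii) is empty, and $I_x$ is the set $I^1(\G_b,\cT_b)$ of \cite{Mol}.

\subsection{Proof of Theorem \ref{thm:second}}
Over $V_i\cap\ft_i^+$, the groupoid $\X$ is the action groupoid of the finite group $G_i/K_i$. So $x$ has arbitrarily small neighborhoods $O$ with $\X|_O=\Gamma_x\ltimes O$. The elements of $N_x$ give constant pinned bisections, which together with $\cZ$ generate the action of $\E$ over $O$.

By Theorem \ref{thm:equiv}, germs of $\G$-spaces along the orbit of $x$ therefore correspond to the following data. The first is an $N_x$-equivariant torsor $P$ under the group $\hL_x$, on which $Z(K_b)$ acts through $\iota$. The second is an equivariant isomorphism $P/\cL_x\to\cW_x$. Such data extend to a neighborhood of $x$ because $\Gamma_x$ is finite.

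Let $\mathfrak d\subset\hL_x$ be the group of germs with value $1$ at $x$. It is a real vector space, it lies in $\cL_x$, and $\hL_x=A_x\times\mathfrak d$. So $P=(P/\mathfrak d)\times(P/A_x)$. The second factor is an affine space on which $\Gamma_x$ acts, so it has a fixed point and is equivariantly trivial. The first factor is classified by a class $[\kappa]\in H^1(N_x,A_x)$ satisfying i).

An equivariant isomorphism $P/\cL_x\to\cW_x$ exists exactly when the stabilizer of each $\sigma$ acts on the two $\sigma$-components by the same character. By Proposition \ref{prop:char}, this is condition ii). Two such isomorphisms differ by an element of $(U(1)^{\Pi_x})^{\Gamma_x}$. This group is a torus, and $A_x^{\Gamma_x}$ maps onto it because $\Pi_x$ is linearly independent. So any two of them are related by an automorphism of $P$. This proves a).

By a), two spaces have the same ext-invariant if and only if they are isomorphic locally over $\underline X$. This holds if and only if their difference in $H^1(\X,\cL)$ is represented by a torsor that has invariant sections locally over $\underline X$. These classes form the subgroup $H^1(\underline X,\underline\cL)$ of $H^1(\X,\cL)$. Parts b) and c) now follow from Theorem \ref{thm:first}. \qed

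\begin{thebibliography}{99}
\bibitem{AP} D. Akhiezer and A. P\"uttmann, \emph{Antiholomorphic involutions of spherical complex spaces}, Proc. Amer. Math. Soc. 136 (2008).
\bibitem{BG} M. Borovoi and G. Gagliardi, \emph{Existence of equivariant models of spherical varieties and other $G$-varieties}, arXiv:1810.08960.
\bibitem{BL} P. Bravi and D. Luna, \emph{An introduction to wonderful varieties with many examples of type $F_4$}, J. Algebra 329 (2011).
\bibitem{CFM2} M. Crainic, R. L. Fernandes and D. Mart\'inez Torres, \emph{Regular Poisson manifolds of compact types}, Ast\'erisque 413 (2019).
\bibitem{CFM3} M. Crainic, R. L. Fernandes and D. Mart\'inez Torres, \emph{Poisson manifolds of compact types}, with an appendix by J. Mundinger, arXiv:2504.06447.
\bibitem{DD} P. Dazord and T. Delzant, \emph{Le probl\`eme g\'en\'eral des variables actions-angles}, J. Differential Geom. 26 (1987).
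\bibitem{DP} C. De Concini and C. Procesi, \emph{Complete symmetric varieties}, Lecture Notes in Math. 996, Springer, 1983.
\bibitem{DG} R. Donagi and D. Gaitsgory, \emph{The gerbe of Higgs bundles}, Transform. Groups 7 (2002).
\bibitem{Gi} J. Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.
\bibitem{KL} Y. Karshon and E. Lerman, \emph{Non-compact symplectic toric manifolds}, SIGMA 11 (2015).
\bibitem{Kn96} F. Knop, \emph{Automorphisms, root systems, and compactifications of homogeneous varieties}, J. Amer. Math. Soc. 9 (1996).
\bibitem{Kn11} F. Knop, \emph{Automorphisms of multiplicity free Hamiltonian manifolds}, J. Amer. Math. Soc. 24 (2011).
\bibitem{Kn22} F. Knop, \emph{Classification of multiplicity free quasi-Hamiltonian manifolds}, arXiv:2210.07637.
\bibitem{Lo1} I. Losev, \emph{Proof of the Knop conjecture}, Ann. Inst. Fourier 59 (2009).
\bibitem{Lo2} I. Losev, \emph{Uniqueness property for spherical homogeneous spaces}, Duke Math. J. 147 (2009).
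\bibitem{MW} K. Mikami and A. Weinstein, \emph{Moments and reduction for symplectic groupoids}, Publ. Res. Inst. Math. Sci. 24 (1988).
\bibitem{Mol} M. Mol, \emph{On the classification of multiplicity-free Hamiltonian actions by regular proper symplectic groupoids}, arXiv:2401.00570.
\bibitem{PVS} G. Pezzini and B. Van Steirteghem, \emph{Combinatorial characterization of the weight monoids of smooth affine spherical varieties}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{Xu} P. Xu, \emph{Momentum maps and Morita equivalence}, J. Differential Geom. 67 (2004).
\bibitem{Zu} N. T. Zung, \emph{Proper groupoids and momentum maps: linearization, affinity, and convexity}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
\end{thebibliography}
\end{document}
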